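\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bg}{\mathbf{g}}
\let\le\leqslant
\let\ge\geqslant
\let\bar\overline
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\prox}{prox}
\numberwithin{equation}{section}

\begin{document}

\title[Distribution of abelian preperiodic points]{Distribution of abelian preperiodic points in one-parameter families of rational maps}
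\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study preperiodic points of unbounded degree in a one-parameter family $f_t$ of rational maps over a number field $K$, assuming only that the family is neither isotrivial nor Latt\`es. We prove that for almost all $t$ in $K$, the preperiodic points of $f_t$ in the maximal abelian extension of $K$ are exactly those inherited from the generic member. Up to a logarithmic factor, the number of exceptions is at most the square root of the number of parameters, and the average number of abelian preperiodic points equals the generic number. We also prove that almost all specializations of height at most $X$ create no unexpected periodic point of degree below a power of $X$. For example, for almost all rational $t$ the map $z^2+t$ has exactly nine cyclotomic preperiodic points. All results are unconditional.
\end{abstract}

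\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$, and let $\phi\in K(z)$ have degree $d\ge2$. For a field $L\supseteq K$, write $\PrePer(\phi,L)$ for the set of points of $\P^1(L)$ with finite orbit under $\phi$. This set is finite when $L$ is a number field, and the Uniform Boundedness Conjecture of Morton and Silverman \cite{MS} asks for a bound depending on $d$ and $[L:\Q]$ alone.

Olechnowicz \cite{Ole} took up the statistical side of this problem for the family $f_t$ of specializations of a single $f\in K(T)(z)$. He proved that the parameters $t\in K$ at which $f_t$ acquires an unexpected $K$-rational preperiodic point have density zero. He conjectured a power saving (the \emph{Strong Zero-Density Conjecture}), and that the average number of rational preperiodic points is the generic number. Averages over polynomials have been studied by Le Boudec--Mavraki \cite{LBM} and Lee \cite{Lee}.

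The theory of points of bounded degree has since moved quickly. Ji and Xie \cite{JX} proved that the gonality of dynatomic curves tends to infinity. Zhang \cite{Zhang} proved uniform boundedness for $z^d+c$ over each number field when $d\ge4$. Looper \cite{Looper} had deduced the polynomial case from a consequence of Vojta's conjecture, proofs of which were announced in December 2026 by Alp\"oge and a collaborator and by OpenAI \cite{OAI}. We use none of these results.

Our subject is points whose degree is \emph{not} bounded. The basic example is a cycle which is Galois-stable as a set, the dynamical analogue of a rational isogeny \cite{FPS}. Its points generate a cyclic extension whose degree may be as large as the period. Each period can be treated by Hilbert's irreducibility theorem, but infinitely many thin sets can cover $K$, and a Vojta inequality for points of bounded degree does not apply. We therefore look for statistical results valid at all levels at once, in the spirit of Duke's theorem on elliptic curves \cite{Duke}.

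\emph{Throughout, $f\in K(T)(z)$ has degree $d\ge2$ and is neither isotrivial nor a Latt\`es map.} Put
\[
\Gamma^\ab=\PrePer(f,K(T)^\ab),\qquad \Gamma_t^\ab=\PrePer(f_t,K^\ab),
\]
where $L^\ab$ is the maximal abelian extension of $L$. The set $\Gamma^\ab_t$ can be infinite, as it is for $z^2+t$ at $t=0$, so we restrict $t$ to a cofinite set $U(K)$ defined in Section~\ref{ss:families}. Let $\Num(A,X)$ be the number of elements of $A\subseteq K$ of absolute multiplicative height $H$ at most $X$. Our first main result proves both of Olechnowicz's conjectures with $K^\ab$ in place of $K$.

\medskip
\noindent\textbf{Theorem \ref{thm:ab}.}
\textit{The set $\Gamma^\ab$ is finite. If $E^\ab$ is the set of $t\in U(K)$ for which specialization $\Gamma^\ab\to\Gamma^\ab_t$ is not bijective, then for some $C=C(f,K)$,
\[
\Num(E^\ab,X)\ll\Num(K,X)^{1/2}(\log X)^C .
\]
Moreover, for all $m\ge1$ and $\varepsilon>0$,
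\[
\sum_{t\in U(K),\ H(t)\le X}(\#\Gamma_t^\ab)^m=(\#\Gamma^\ab)^m\,\Num(U(K),X)+O\big(\Num(K,X)^{1/2+\varepsilon}\big).
\]}

The exponent $1/2$ is optimal (Theorem \ref{thm:quad}). For a single polynomial not conjugate to a power or to $\pm$ a Chebyshev polynomial, finiteness over the cyclotomic closure is a theorem of Dvornicich and Zannier \cite{DZ}. To treat a whole family, one needs estimates polynomial in the logarithmic height of $t$.

Our second main result allows arbitrary Galois groups. It is uniform in $D$, and nontrivial for $D$ up to a power of $X$.

\medskip
\noindent\textbf{Theorem \ref{thm:deg}.}
\textit{Let $D\ge1$ and $X\ge3$. All but $O\big((D\log X)^C\Num(K,X)^{1/2}\big)$ of the $t\in K$ with $H(t)\le X$ have the following property. Every periodic point $x$ of $f_t$ of degree at most $D$ over $K^\ab$ is a specialization of a periodic point $\xi$ of $f$ with
\[
[K(x):K]=[K(T,\xi):K(T)].
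\]
The constants depend only on $f$ and $K$.}
\smallskip

Both theorems rest on a third, which has far fewer exceptions. Write $h=\log H$. The number of parameters with $h(t)\le B$ is exponential in $B$.

\medskip
\noindent\textbf{Theorem \ref{thm:spor}.}
\textit{For each $B\ge2$ there is a set $\mathcal Y$ of at most $B^C$ periodic points of $f$, each of degree at most $B^C$ over $K(T)$, with the following property. For all but $B^C$ of the $t\in U(K)$ with $h(t)\le B$, every cycle of $f_t$ whose points have degree at most $B$ over $K^\ab$ contains a specialization of a point of $\mathcal Y$.}
\smallskip

To prove this we pair $x$ with a conjugate $y$ so that $(x,y)$ is $\p$-adically close to the graph of Frobenius or to the diagonal. This device is due to Amoroso--Dvornicich \cite{AD} and Amoroso--Zannier \cite{AZ}. Using a dynamical basis of forms like Baker's \cite{Ba06}, we put the triples $(t,x,y)$, for all $t$ in a residue class, on a single surface of small degree. We then follow orbits through the components of that surface. The periodic components are handled by a Galois closure argument in the style of Pakovich \cite{Pak}.

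It remains to control how the points of $\mathcal Y$ specialize. For this we need Hilbert's irreducibility theorem with polynomial dependence on the degree. The published versions known to us \cite{DW,PS} do not give this, so we include a proof (Proposition \ref{propn:hit}). It combines Gallagher's larger sieve \cite{Gal}, in a determinant form like Salberger's \cite{Sal}, with a Wronskian estimate of Shidlovsky type. Bombieri \cite{Bom} applied $G$-function methods to Hilbert's theorem, and detecting factors by traces is familiar from van Hoeij's algorithm \cite{vH}.

For the quadratic family everything can be made explicit. Let $\Phi_l$ be its $l$th dynatomic polynomial, whose degree is asymptotic to $2^l$.

\medskip
\noindent\textbf{Theorem \ref{thm:quad}.}
\textit{Let $f_t(z)=z^2+t$, and let $t$ range over the $\asymp X^2$ rational numbers of height at most $X$.
\begin{enumerate}[(a)]
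\item We have $\#\Gamma^\ab=9$ and $X\ll\Num(E^\ab,X)\ll X(\log X)^C$.
\item For each $\varepsilon>0$ there is $\eta>0$ such that, for all but $O(X^{1+\varepsilon})$ values of $t$ and for every $l\ge 1$, each $x\in\bar\Q$ of exact period $l$ satisfies $[\Q(x):\Q]\ge\min\{\deg\Phi_l,X^\eta\}$.
\end{enumerate}}

Our method does not eliminate the exceptional parameters in Theorem \ref{thm:spor}, and we leave the following open.

\begin{q}
Is $\#\Gamma_t^\ab$ bounded as $t$ ranges over $U(K)$?
\end{q}

Section \ref{sec:background} fixes notation. Section \ref{sec:hit} proves the irreducibility theorem, and Section \ref{sec:local} contains the local arguments. Theorem \ref{thm:spor} is proved in Section \ref{sec:spor}, along with a bound for each individual $\#\Gamma^\ab_t$. Section \ref{sec:main} deduces Theorems \ref{thm:deg} and \ref{thm:ab}, and Section \ref{sec:quad} treats the quadratic family.

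\section{Background}\label{sec:background}

\subsection{Conventions}
The letter $C$ denotes a constant depending only on $K$ and $f$, which may change from line to line. Given $B\ge2$, a quantity is \emph{polynomially bounded} if it is at most $B^C$. The \emph{size} of a nonzero polynomial over $K$ is the maximum of its degrees and its logarithmic projective height. By Schanuel's theorem, $\Num(K,X)\asymp X^{2n}$.

\subsection{Proximity}
Let $\p$ be a prime of $K$, with norm $q$, residue characteristic $p$, local ring $O_\p\subset K$ and uniformizer $\pi$. We embed $\bar K$ in $\C_\p$ and normalize the valuation by $w(\pi)=1$. Whenever we reduce or take valuations, homogeneous coordinates and forms are scaled to be integral with nonzero reduction.

If $\Psi$ is a nonzero multihomogeneous form over $K$ on $(\P^1)^s$ and $P$ is an algebraic point, let $\prox(P,\Psi)$ be the average of $\min\{1,w(\Psi(P'))\}$ over the $K$-conjugates $P'$ of $P$. It depends only on $P$ and the reduction $\bar\Psi$.

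\begin{lem}\label{lem:red}
Let $Q$ be a binary form over $K[T]$ of degree $M$ in $T$. As $t$ ranges over $K$, the reductions of the nonzero forms $Q(t;\cdot)$ take at most $(M+1)(q+1)$ values up to scalars.
\end{lem}

\begin{proof}
The coefficients of $Q$ parametrize a point or a curve of degree at most $M$ in projective space. The reduction of such a curve has degree at most $M$, and so has at most $M(q+1)$ points over $\F_q$.
\end{proof}

\subsection{Families}\label{ss:families}
Fix a lift $(F,G)$ of $f$ to binary forms over $O_K[T]$. By Thurston rigidity \cite[Theorem 2.2]{McM}, $f$ is not postcritically finite. So we may fix $J$ such that $f^J$ has at least five critical values. This is an open condition. Hence there is a nonzero $\Theta\in O_K[T]$ such that, whenever $t\in O_\p$ and $\Theta(t)\in O_\p^\times$:
\begin{enumerate}[(i)]
\item $p>\max\{d,5\}$;
\item the resultant of $F$ and $G$ is a $\p$-unit at $t$, so that $f_t$ has good reduction;
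\item the reduction of $f_t^J$ has at least five critical values.
\end{enumerate}
We then call $\p$ \emph{admissible} for $t$. Put $U=\{\Theta\ne0\}$. By the prime ideal theorem, every $t\in U(K)$ has an admissible prime with $q\ll1+h(t)$.

By Call--Silverman \cite[Theorem 3.1]{CS}, every preperiodic point $x$ of $f_t$ satisfies
\begin{equation}\label{eq:CS}
h(x)\ll1+h(t)\qquad(t\in U(K)).
\end{equation}
The function field height on $\P^1(\bar{K(T)})$ is bounded on the preperiodic points of $f$, and satisfies $h(f(\xi))\le d\,h(\xi)+C$. By Baker's theorem \cite[Theorem 1.6]{Ba09}, it is unbounded on every infinite orbit.

\subsection{Specialization}
An extension of the place $T=t$ to $\bar{K(T)}$ gives a specialization map $\xi\mapsto\xi_t$ with values in $\P^1(\bar K)$. For $t\in U(K)$ it carries $f$ to $f_t$ and $\Gamma^\ab$ into $\Gamma^\ab_t$. As $\Gamma^\ab$ is Galois-stable, its image does not depend on the extension. The possible specializations of $\xi$ are the roots at $T=t$ of its minimal polynomial, which we take to be primitive over $K[T]$ and view as a binary form.

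\begin{lem}\label{lem:size}
If $\xi$ is preperiodic for $f$ and has degree at most $B$ over $K(T)$, then its minimal polynomial $P$ has size at most $B^C$.
\end{lem}

\begin{proof}
Since $h(\xi)\ll1$, we have $M:=\deg_TP\ll B$. Choose $2M+1$ integers $t\in U(K)$ with $|t|\ll B$. By \eqref{eq:CS}, each $P(t;\cdot)$ has polynomially bounded projective height. Consider forms $P'$ with $\deg_TP'\le M$ such that $P'(t;\cdot)$ is a multiple of $P(t;\cdot)$ for all these $t$. The $2\times2$ minors of the coefficient vectors of $P$ and $P'$ vanish identically, so $P'\in KP$. Thus $P$ spans the solutions of a linear system of polynomially bounded dimensions and height, and Cramer's rule applies.
\end{proof}

\section{Irreducible specializations}\label{sec:hit}

The goal of this section is the following form of Hilbert's theorem.

\begin{propn}\label{propn:hit}
Let $P\in K[T,Y]$ be irreducible over $K(T)$ and of size at most $\Delta$, where $\Delta\ge2$. For $X\ge3$, the polynomial $P(t,Y)$ is irreducible over $K$ of degree $\deg_YP$ for all but $(\Delta\log X)^CX^n$ of the $t\in K$ with $H(t)\le X$. Here $C$ depends only on $K$.
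\end{propn}

\begin{proof}
Put $B=\Delta\log X$. After scaling $P$ and $Y$, and discarding the roots of the leading coefficient, we may assume that $P\in O_K[T][Y]$ is monic of degree $m$ and has polynomially bounded size. Let $\mathfrak d(T)$ be its discriminant, of degree $b$, and discard the roots of $\mathfrak d$ too. Let $y_1,\dots,y_m$ be the roots of $P$. Let $\cG\supseteq\cG^\circ$ be its Galois groups over $K(T)$ and over $\bar K(T)$.

\medskip\noindent\textit{Step 1: Representations.}
The commutant of $\cG$ in the $m\times m$ matrices has a basis of matrices with entries $0$ and $1$. An element of it with the largest possible number of distinct eigenvalues is diagonalizable, and its eigenspaces are absolutely irreducible representations of $\cG$. This condition is the nonvanishing of a subdiscriminant, a polynomial of degree at most $m^2$ in the entries. So it holds for some matrix $M$ with integer entries in $[0,m^2]$.

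For each $t$, embed $\bar K(T,y_1,\dots,y_m)$ in $\bar K((T-t))$ over $\bar K(T)$. The action of $\Gal(\bar K/K)$ on coefficients permutes the $y_i$ through a subgroup $\cG_t$, and $\cG=\cG^\circ\cG_t$. Suppose $P(t,Y)$ has a proper factor over $K$. Let $u_t$ be the linear form on $\bar K^m$ which sums the coordinates belonging to that factor. It is invariant under $\cG_t$ but not under $\cG$. So it is nonzero on some eigenspace $V$ of $M$ on which $\cG$ acts nontrivially.

There are at most $m$ eigenspaces. We fix $V$, of dimension $r$ and eigenvalue $\lambda$, and bound the set $\mathcal T$ of corresponding $t$ with $H(t)\le X$, which we may suppose nonempty. For $t\in\mathcal T$, the $\cG^\circ$-translates of $u_t$ are its $\cG$-translates, so they span the dual of $V$. Also $V^{\cG^\circ}=0$. Otherwise $\cG^\circ$ would act trivially on $V$, and $u_t|_V$ would be $\cG$-invariant.

Let $K'=K(\lambda)$, and let $\Pi=\prod(M-\lambda')$ over the distinct eigenvalues $\lambda'\ne\lambda$. This matrix has entries in $O_{K'}$, polynomially bounded height, and image $V$. Among the vectors $\Pi\cdot(y_i^k)_i$ with $0\le k<m$, choose $\bg_1,\dots,\bg_r$ linearly independent over $\bar{K(T)}$. For an integer $e$ to be chosen, let $\mathcal L$ be the $K'$-span of the $N=re$ vectors $T^k\bg_l$ with $0\le k<e$. For $\bg\in\mathcal L$, the series $u_t(\bg)$ lies in $K'[[T-t]]$.

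\medskip\noindent\textit{Step 2: A zero estimate.}
Let $0\ne\bg\in\mathcal L$. The $\bar K$-span of its coordinates is stable under $\cG^\circ$ and has dimension at most $r$. So the Wronskian of a basis of this span has a power lying in $\bar K(T)^\times$. The Wronskian has poles of order at most $r^2$ at the roots of $\mathfrak d$, of order at most $re+B^C$ at infinity, and no others. It therefore has at most $re+B^C$ zeros.

For $t\in\mathcal T$ the function $u_t(\bg)$ belongs to the span. It is nonzero, since otherwise every $\cG^\circ$-translate of $u_t$ would annihilate $\bg$. If it vanishes to order $r$ at $t$, then the Wronskian vanishes at $t$.

Suppose from now on that $\#\mathcal T>re+B^C$. Then the linear forms
\[
\ell_{t,j}(\bg)=\text{coefficient of }(T-t)^j\text{ in }u_t(\bg)\qquad(t\in\mathcal T,\ 0\le j<r)
\]
have no common zero on $\mathcal L\setminus\{0\}$. Choose $N$ independent ones. Their values on the $T^k\bg_l$ are the columns of a matrix with determinant $\mathcal D\in K'^\times$.

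\medskip\noindent\textit{Step 3: Divisibility.}
Fix a prime $\p$ and any embedding of $\bar K$ in $\C_\p$. Let $a\in O_K$ represent a residue class with $\mathfrak d(a)\not\equiv0$. By Hensel's lemma, the $y_i$ expand in powers of $T-a$ with integral coefficients in an unramified extension. Frobenius permutes these expansions through some $\varphi_a\in\cG$. Put $r_a=\dim V^{\varphi_a}$, and let $N_a$ be the number of columns with $t\equiv a \pmod \p$.

For such $t$, re-expanding at $t$ recovers the series of Step 1, up to a permutation in $\cG$. In terms of the expansions at $a$, the form $u_t$ therefore sums a $\varphi_a$-stable set of coordinates. The restrictions to $V$ of all such sums generate a free module of rank at most $r_a$ over the valuation ring. Apply a basis of this module to the $k$th Taylor coefficients at $a$ of the basis of $\mathcal L$. This gives at most $r_a$ integral column vectors for each $k\ge0$.

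Each of our $N_a$ columns is a convergent combination of these vectors, in which those of index $k$ have coefficients of valuation at least $k-r$. So the exterior product of the $N_a$ columns has valuation at least
\[
\sum_{0\le i<N_a}\big(\lfloor i/r_a\rfloor-r\big)\ge\frac{N_a^2}{2r_a}-2rN_a .
\]
(If $r_a=0$ then $N_a=0$, and we omit this class.) Let $\nu_\p$ be the sum of the right-hand sides over $a$.

\medskip\noindent\textit{Step 4: Weil's bound.}
Call $\p$ good if it does not divide the leading coefficient of $\mathfrak d$, and the distinct roots of $\mathfrak d$ stay distinct modulo $\p$. At a good prime the cover $P=0$ is tame and keeps its geometric monodromy group \cite[\S8.17]{Katz}. Let $\chi$ be the character of $V$, viewed as complex-valued. Since $V^{\cG^\circ}=0$, Weil's theorem gives $|\sum_a\chi(\varphi_a)|\le rb\sqrt q$. Clearly $r_a\le\frac12(r+\operatorname{Re}\chi(\varphi_a))$. Thus
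\[
\sum_ar_a\le\tfrac12r(q+b\sqrt q).
\]
Let $N_\p$ be the number of columns for which $t$ is not $\p$-integral or $\mathfrak d(t)$ is not a $\p$-unit. By Cauchy--Schwarz,
\begin{equation}\label{eq:nu}
\nu_\p\ge\frac{Ne}{q}\Big(1-\frac{2N_\p}N-\frac b{\sqrt q}\Big)-2rN .
\end{equation}
If $\p$ is not good we set $\nu_\p=0$ and $N_\p=N$, so that \eqref{eq:nu} still holds.

\medskip\noindent\textit{Step 5: The product formula.}
Let $\mathbf a_t$ be the tuple consisting of $1$ and the numbers $\ell_{t,j}(\bg_l)$. Its height is polynomially bounded, by implicit differentiation. Choose a polynomially bounded $B_1\ge\max\{b,m\}$ such that $h(\mathbf a_t)\le B_1$ for all $t\in\mathcal T$ and $\sum_\p N_\p\log q\le NB_1$.

At a place $v$ of $K'$, the entries of a column belonging to $t$ are at most
\[
\max\{1,|t|_v\}^e\,|\mathbf a_t|_v,
\]
times $(e+1)^r$ if $v$ is archimedean. This bounds $|\mathcal D|_v$, and for $v\mid\p$ Step 3 improves the bound by a factor $|\pi|_v^{\nu_\p}$. For any $Q$, the product formula now gives
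\[
\frac1n\sum_{B_1^2<q\le Q}\nu_\p\log q\le N\big(e\log X+B_1+r\log(e+1)+\log N\big).
\]
Take an integer $Q>B_1^2$ and put $e=rQ$. By \eqref{eq:nu} and the estimates of Mertens and Chebyshev, the sum on the left is at least $Ne(\log(Q/B_1^2)-O(1))$. Hence
\[
\log(Q/B_1^2)\le n\log X+O(1),
\]
with an implied constant depending only on $K$. This is false for a suitable $Q\ll B_1^2X^n$. For that $Q$ we conclude that $\#\mathcal T\le r^2Q+B^C$.
\end{proof}

\section{Curves near the graph of Frobenius}\label{sec:local}

Fix a prime $\p$. For $\kappa\in\{1,q\}$ put
\[
\Psi_\kappa(x,y)=x_0^\kappa y_1-x_1^\kappa y_0,
\]
and let $\Lambda_\kappa$ be the curve $\bar\Psi_\kappa=0$ over $\F_q$. Thus $\Lambda_1$ is the diagonal and $\Lambda_q$ is the graph of Frobenius. We show that points of small degree over $K^\ab$ give pairs close to $\Lambda_\kappa$, whereas periodic curves other than the diagonal cannot reduce to it.

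\begin{lem}\label{lem:partner}
Let $x\in\P^1(\bar K)$ have degree at most $D$ over $K^\ab$. There are $\kappa\in\{1,q\}$ and a $K$-conjugate $y$ of $x$, with $y\ne x$ if $\kappa=1$, such that
\[
\prox\big((x,y),\Psi_\kappa\big)\ge1/(qD^3).
\]
If $D=1$, then $w(\Psi_\kappa)\ge1/q$ at every conjugate of $(x,y)$.
\end{lem}

\begin{proof}
Let $L=K(x)\cap K^\ab$, so that $[K(x):L]\le D$. If $\p$ is unramified in $L$, put $\kappa=q$ and let $\tau\in\Gal(L/K)$ be its Frobenius.

Otherwise put $\kappa=1$, and take $\tau\ne1$ in the last nontrivial ramification group, say of lower index $k$. By local class field theory the upper breaks are integers and the successive quotients have order at most $q$. So the ramification index is at most $q(k+1)$, and
\begin{equation}\label{eq:tau}
w(\tau\gamma-\gamma)\ge1/q\quad\text{for all }\gamma\in L\text{ with }w(\gamma)\ge0;
\end{equation}
compare \cite{AZ}.

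Consider the pairs $(\sigma x,\sigma'x)$ with $\sigma,\sigma'\in\Gal(\bar K/K)$ and $\sigma'|_L=\tau\sigma|_L$. They form a Galois-stable set because $L/K$ is abelian. Each conjugate $x'$ of $x$ is the first coordinate of the same number of pairs, at most $D$. If $\kappa=1$, no pair is diagonal, since $L\subseteq K(x)$. It is enough to find, for each $x'$, one pair $(x',y')$ with $w(\Psi_\kappa(x',y'))\ge1/(qD^2)$. Some Galois orbit of pairs then has the required average.

If $\kappa=q$, let $y'$ be the image of $x'$ under a Frobenius element at $w$. The valuation is positive, and $L(x',y')/K$ has ramification index at most $D^2$. If $\kappa=1$, let $P$ be the minimal form of $x'$ over $L$. Then $w(P^\tau(x'))\ge1/q$ by \eqref{eq:tau}, so some root $y'$ of $P^\tau$ has $w(\Psi_1(x',y'))\ge1/(qD)$.
\end{proof}

For the rest of this section let $g=f_t$, where $\p$ is admissible for $t$. Since $g$ has good reduction and is defined over $K$, applying $g\times g$ does not decrease $\min\{1,w(\Psi_\kappa)\}$. Write
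\[
\Psi_1(g(x),g(y))=\Psi_1(x,y)\,W(x,y).
\]
The form $\bar W(y,y)$ defines the ramification divisor $R_{\bar g}$, and it is nonzero because $p>d$. In particular,
\begin{equation}\label{eq:W}
\text{the reduction of the curve }W=0\text{ does not contain }\Lambda_1.
\end{equation}

\begin{lem}\label{lem:chain}
Let $\cC_0,\dots,\cC_k\subset\P^1\times\P^1$ be irreducible curves over $\C_\p$ of bidegree at most $(\delta,\delta)$, with $\cC_{j+1}=(g\times g)(\cC_j)$. Suppose that none is the diagonal, and that the reduction of each is supported on $\Lambda_\kappa$. Then $k\ll(\log2\delta)^2$.
\end{lem}

\begin{proof}
Pass to the normalizations. Let $\beta_j:\cC_j\to\P^1$ be the second projection, and let $\gamma_j:\cC_j\to\cC_{j+1}$ be induced by $g\times g$. On $\cC_j$, the reduction of $y$ determines that of $x$. Moreover $g$ is injective on every residue class which is not critical for $\bar g$. So infinitely many points $(x,y)$ of $\cC_j$ are determined by $y$ and $g(x)$. It follows that $(\beta_j,\gamma_j)$ maps $\cC_j$ birationally onto a component of the fibre product of $g$ and $\beta_{j+1}$.

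Hence $\deg\gamma_j\le d$. Since $\deg\beta_{j+1}\deg\gamma_j=d\deg\beta_j$, this inequality is strict for only $O(\log2\delta)$ indices. So it suffices to prove $k\ll\log2\delta$ when every $\gamma_j$ has degree $d$. In that case $\cC_j$ is the whole normalized fibre product, and all the $\beta_j$ have the same degree $m$.

\medskip\noindent\textit{Case $\kappa=1$.}
Let $Z_j$ be the image under $\beta_j$ of the divisor cut on $\cC_j$ by the diagonal. It is effective of degree $2m$. Since $\beta_{j*}\gamma_j^*=g^*\beta_{j+1*}$, the difference $g^*Z_{j+1}-Z_j$ is the divisor of the resultant in $x$ of $W$ and the equation of $\cC_j$. That equation reduces to a multiple of $\bar\Psi_1^m$, so
\[
\bar g^{\,*}\bar Z_{j+1}=\bar Z_j+mR_{\bar g}.
\]
If $k\ge J$, iteration gives $(\bar g^J)^*\bar Z_J\ge mR_{\bar g^J}$. Then $\bar Z_J$ has multiplicity at least $m/2$ at each critical value of $\bar g^J$. There are at least five of these, a contradiction. So $k<J$.

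\medskip\noindent\textit{Case $\kappa=q$.}
Now $p\mid m$. Let $\hat\beta_j:\hat\cC_j\to\P^1$ be the Galois closure of $\beta_j$. It is a component of the pullback of $\hat\beta_{j+1}$ by $g$, so $g$ lifts to a map $\hat\cC_j\to\hat\cC_{j+1}$. Put
\[
\chi_j=\big(2\operatorname{genus}(\hat\cC_j)-2\big)/\deg\hat\beta_j.
\]
By Riemann--Hurwitz, $\chi_j\ge d\chi_{j+1}$. Also $\chi_0$ is at most the number of branch points of $\beta_0$, hence at most $2\delta^2$. A positive $\chi_j$ is at least $1/42$. So $\hat\cC_j$ has genus at most one for all $j\ge j_0$, where $j_0\ll\log2\delta$.

Suppose $k\ge j_0+J$. Let $\hat\gamma:\hat\cC\to\hat\cC'$ be the lift of $g^J$ from index $j_0$ to index $j_0+J$, so that $\hat\beta'\hat\gamma=g^J\hat\beta$. If $\hat\cC'$ has genus one, then $\hat\gamma$ is unramified.

If $\hat\cC'$ has genus zero, let $S$ and $S'$ be the sets of points at which $\hat\beta$ and $\hat\beta'$ have ramification index divisible by $p$. The group of $\hat\beta'$ has an element of order $p$, so $\#S'\ge2$. The local degrees of $g^J$ are prime to $p$, so $\hat\gamma^{-1}(S')\subseteq S$. As $p>5$ and $S\ne\varnothing$, the cover $\hat\beta$ is cyclic or dihedral of genus zero, and $\#S=2$. Thus $\hat\gamma$ is totally ramified over the two points of $S'$, and unramified elsewhere.

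Either way, every critical value of $g^J$ is a branch point of $\hat\beta'$. A Galois cover of genus at most one has at most four branch points. But $g^J$ has at least five critical values, as its reduction does. So $k<j_0+J$.
\end{proof}

\begin{cor}\label{cor:periodic}
Let $\cC$ be an irreducible curve over $\C_\p$ which is periodic under $g\times g$. If its reduction contains $\Lambda_\kappa$, then $\kappa=1$ and $\cC$ is the diagonal.
\end{cor}

\begin{proof}
Both projections $\alpha,\beta$ from the normalization of $\cC$ are nonconstant. They semiconjugate the return map $\gamma$ to an iterate of $g$, so $\deg\gamma>1$ and the genus is at most one. In genus one, $g$ would be a Latt\`es map and have at most four postcritical points \cite{Milnor}. So the genus is zero.

The preimages of the Gauss point under $\alpha$ and $\beta$ are finite sets of type~II points, completely invariant under $\gamma$. Each of these points is thus completely invariant under an iterate of $\gamma$. A map of degree greater than one has at most one such point \cite[Chapter 8]{Ben}. In a coordinate making it the Gauss point, $\alpha$ and $\beta$ both have good reduction. So the reduction of $\cC$ is irreducible, and is supported on $\Lambda_\kappa$. The same holds for all images of $\cC$. Unless $\cC$ is the diagonal, they form arbitrarily long chains of bounded degree, contrary to Lemma \ref{lem:chain}.
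\end{proof}

\section{Sporadic points}\label{sec:spor}

Here we show that, with few exceptions, cycles of small degree over $K^\ab$ come from generic cycles of small degree.

\begin{thm}\label{thm:spor}
For each $B\ge2$ there is a set $\mathcal Y$ of at most $B^C$ periodic points of $f$, each of degree at most $B^C$ over $K(T)$, with the following property. For all but $B^C$ of the $t\in U(K)$ with $h(t)\le B$, every cycle of $f_t$ whose points have degree at most $B$ over $K^\ab$ contains a specialization of a point of $\mathcal Y$.
\end{thm}

We need forms of large degree whose values at preperiodic points have small height. Let $(F_j,G_j)$ be the $j$th iterate of $(F,G)$, with $(F_0,G_0)=(x_0,x_1)$. For $\delta=d^k$, consider the $\delta$ binary forms
\[
\prod_{0\le j<k}F_j^{i_j}G_j^{d-1-i_j}\qquad(0\le i_j<d).
\]
They have degree $\delta-1$ in $x$ and degree $O(\delta)$ in $T$. For each $t\in U(K)$ they are a basis of the forms of degree $\delta-1$, because the products $\prod_j f_t^j(z)^{i_j}$ are a basis of $K(z)$ over $K(f_t^k(z))$. On $(\P^1)^s$, where $s\in\{1,2\}$, we call a product of one such form in each variable a \emph{basic form}.

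Let $P$ have coordinates preperiodic for $f_t$. By \eqref{eq:CS}, the values of the basic forms at $(t,P)$ have projective height $O((1+h(t))\log\delta)$. At each place above an admissible prime they are integral, and one is a unit. Let $A$ be a combination of basic forms with coefficients in $O_K$, all of whose conjugates have modulus at most $Q$, where $Q\ge1$. If $A(t;P)\ne0$, the product formula gives
\begin{equation}\label{eq:liou}
\frac{\log q}{n}\cdot\operatorname*{avg}_{P'}w\big(A(t;P')\big)\le\log Q+C(1+h(t))\log\delta,
\end{equation}
where $P'$ runs over the conjugates of $P$. In this inequality $A$ is not rescaled.

\begin{lem}\label{lem:aux}
Let $B\ge2$. Let $\p$ be admissible for $t_0\in O_K$, with $q\le B$. Let $\Psi$ be a nonzero form over $K$ on $(\P^1)^s$ of degrees at most $B$. Then there is a form $A$ over $K[T]$ on $(\P^1)^s$, with all degrees (including that in $T$) at most $B^C$, such that:
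\begin{enumerate}[(a)]
\item $A(t;\cdot)\ne0$ for every $t\in U(K)$;
\item $A(t;P)=0$ whenever $t\equiv t_0\pmod\p$, $h(t)\le B$, the coordinates of $P$ are preperiodic for $f_t$, and $\prox(P,\Psi)\ge1/B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the ideal $(\pi,T-t_0,\Psi)$ in the ring of forms over $O_\p[T]$. There are at most $m^3$ monomials of degree less than $m$ in its three generators. Forms over $\F_q$ of given degrees less than $\delta$, taken modulo $\bar\Psi$, make up a space of dimension at most $2B\delta^{s-1}$. So forms of degree $\delta-1$ in each variable fall into at most $q^{2m^3B\delta^{s-1}}$ classes modulo $I^m$.

Let $\delta$ be the least power of $d$ exceeding $2m^3B^2$. The number of classes is then less than $2^{\delta^s}$. Hence some nontrivial combination $A$ of basic forms, with coefficients $0$ and $\pm1$, lies in $I^m$. It satisfies (a). If (b) failed, \eqref{eq:liou} would give $m/B\ll B\log(mB)$. This is false when $m$ is a large enough constant times $B^3$.
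\end{proof}

\begin{propn}\label{propn:curve}
For each $B\ge2$ there is a nonzero binary form $Z$ over $K[T]$, with degrees at most $B^C$, having the following property. If $t\in U(K)$, $h(t)\le B$, and $x$ is a preperiodic point of $f_t$ of degree at most $B$ over $K^\ab$, then $Z(t;f_t^j(x))=0$ for some $j\ge0$.
\end{propn}

\begin{proof}
Given $(t,x)$, choose an admissible prime with $q\ll B$, and then $\kappa$ and $y$ as in Lemma \ref{lem:partner}. There are polynomially many choices of $\p$, $\kappa$ and the class $t_0$ of $t$, so we may fix them. Put $\theta=1/(qB^3)$ and $P_j=(f_t^j(x),f_t^j(y))$. Each $P_j$ has proximity at least $\theta$ to $\Psi_\kappa$. By Lemma \ref{lem:aux}, a single form $A$ of polynomially bounded degrees vanishes at all the $(t,P_j)$.

We claim that there are polynomially many binary forms $Q$ over $K[T]$, of polynomially bounded degrees, such that each of our triples $(t,x,y)$ satisfies
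\begin{equation}\label{eq:claim}
Q(t;\cdot)\ne0\quad\text{and}\quad\prox\big(f_t^j(x),Q(t;\cdot)\big)\ge\theta
\end{equation}
for some $Q$ and some $j$. Granting this, Lemma \ref{lem:red} leaves polynomially many reductions of the $Q(t;\cdot)$. We apply Lemma \ref{lem:aux} with $s=1$ to each, and let $Z$ be the product of the resulting forms.

To prove the claim, let $A_1,\dots,A_k$ be the irreducible factors of $A$ over $K$ which do not lie in $K[T]$. The other factors have no roots in $U(K)$. Write $i\to i'$ if $A_i$ divides $A_{i'}\circ(f\times f)$. If it does not, eliminating $y$ gives a nonzero form $Q_{ii'}(T;x)$ vanishing on the common zeros of the two. Put also
\[
Q_i(T;x)=A_i\big(T;x,(x_0^\kappa,x_1^\kappa)\big).
\]
Our list consists of the $Q_{ii'}$ and the nonzero $Q_i$. Suppose first that no form in the list vanishes identically at $t$.

For $0\le j\le k$ choose $i_j$ with $A_{i_j}(t;P_j)=0$. If $i_j\not\to i_{j+1}$ for some $j$, then $f_t^j(x)$ is a root of $Q_{i_ji_{j+1}}(t;\cdot)$, and \eqref{eq:claim} holds.

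Otherwise some $i_j$ lies on a cycle of arrows. Over $U$ the map $f\times f$ is finite, so $i\to i'$ implies that it maps the surface $A_i=0$ \emph{onto} the surface $A_{i'}=0$, fibre by fibre. Hence $f_t\times f_t$ permutes the geometric components of the fibres at $t$ of the surfaces in the cycle, and all these components are periodic.

By Corollary \ref{cor:periodic}, the reduction of $A_{i_j}(t;\cdot)$ does not vanish on $\Lambda_\kappa$, unless $\kappa=1$ and $Q_{i_j}(t;\cdot)=0$. In that case $Q_{i_j}=0$ by our assumption on $t$, so $A_{i_j}$ defines the diagonal. Since $x\ne y$, we can then replace $j$ by the last earlier index for which $A_{i_j}$ does not define the diagonal. For this index $A_{i_j}(t;\cdot)$ divides $W$, and \eqref{eq:W} applies.

In all cases we have found $j$ such that the reduction of $A_{i_j}(t;\cdot)$ does not vanish on $\Lambda_\kappa$. So the same scalar normalizes $A_{i_j}(t;\cdot)$ and $Q_{i_j}(t;\cdot)$. The former vanishes at every conjugate $(x',y')$ of $P_j$, whence
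\[
w\big(Q_{i_j}(t;x')\big)\ge w\big(\Psi_\kappa(x',y')\big).
\]
This gives \eqref{eq:claim}.

Finally, there are polynomially many $t$ at which a form in the list vanishes identically. For each of them we repeat the argument with $A(t;\cdot)$ and $f_t$ in place of $A$ and $f$. The new forms do not involve $T$, so no further exceptions arise, and we add them to the list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spor}]
Let $Z$ be as in Proposition \ref{propn:curve}, and discard the $t$ at which it vanishes identically. Each cycle in question then contains a specialization of a root $\xi\in\P^1(\bar{K(T)})$ of $Z$. For each preperiodic root, put one periodic iterate of it in $\mathcal Y$. It remains to show that a root $\xi$ with infinite orbit has a preperiodic specialization for only polynomially many $t$ with $h(t)\le B$.

Fix an admissible prime with $q\ll B$ and a residue class $t_0$. Let $B_2$ be the bound on degrees given by Lemma \ref{lem:aux} for binary forms $\Psi$ of degree at most $\deg_xZ$. By Section \ref{ss:families}, there is a first iterate $\xi'$ of $\xi$ of height greater than $B_2$, and its height is polynomially bounded. Its minimal polynomial $P$ satisfies
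\[
\deg_xP\le\deg_xZ,\qquad B_2<\deg_TP\le B^C.
\]
If $\xi_t$ is preperiodic, then $\xi'_t$ is a preperiodic root of $P(t;\cdot)$, and so has proximity $1$ to this form. By Lemmas \ref{lem:red} and \ref{lem:aux}, $(t,\xi'_t)$ is a zero of one of polynomially many nonzero forms $A$ with degrees at most $B_2$. The irreducible polynomial $P$ cannot divide $A$, since $\deg_TP>B_2$. So $t$ is a root of their resultant, a nonzero polynomial of polynomially bounded degree.
\end{proof}

To compute averages we also need a bound valid at every parameter.

\begin{propn}\label{propn:count}
For all $t\in U(K)$, we have $\#\Gamma_t^\ab\le\exp\big(C\log^2(2+h(t))\big)$.
\end{propn}

\begin{proof}
Choose an admissible prime with $q\ll1+h(t)$, and fix $\kappa$. Let $\Sigma$ be the set of pairs of preperiodic points all of whose conjugates satisfy $w(\Psi_\kappa)\ge1/q$. It is stable under $f_t\times f_t$. By Lemma \ref{lem:aux} it lies on a curve $\mathcal Z$ over $K$. Let $B\le(2+h(t))^C$ exceed $q$, $1+h(t)$ and the total degree of $\mathcal Z$.

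Let $A$ define a $K$-irreducible component of $\mathcal Z$, of bidegree $(a,b)$, whose reduction is not supported on $\Lambda_\kappa$. We first show that it contains only polynomially many points of $\Sigma$. Write $\bar A=\bar\Psi_\kappa^\mu A'$, where $A'$ is nonconstant and prime to $\bar\Psi_\kappa$. Let $m\ge B$, let $\delta$ be the least power of $d$ exceeding $8mB^3$, and consider forms of bidegree $(\delta-1,\delta-1)$.

Modulo $A$, these have rank $\rho=(a+b)\delta-ab$. Modulo the ideal $I=(\pi^m,A,\Psi_\kappa^{qm})$, they form an $O_\p$-module of length at most
\[
m\big((a+b-1)\delta+mB^3\big)\le m\rho\Big(1-\frac1{2B}\Big).
\]
Indeed, $\bar\Psi_\kappa^\mu$ has total degree at most $a+b-1$, and the intersection number of $A'$ and $\bar\Psi_\kappa^{qm-\mu}$ is at most $mB^3$.

Choose $\rho$ basic forms independent modulo $A$. By the pigeonhole principle, a nontrivial combination $A^*$ of them lies in $I$, with coefficients in $O_K$ whose conjugates are bounded by some $Q$ satisfying $Q^n\ll q^{m(1-1/(2B))}$. We have $w(A^*)\ge m$ on $\Sigma\cap\{A=0\}$. If $A^*$ were nonzero at a point of this set, \eqref{eq:liou} would give $m\ll B^2\log(mB)$. Taking $m$ to be a large constant times $B^3$ rules this out. B\'ezout's theorem now gives the assertion.

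Let $\Sigma_0$ consist of the points of $\Sigma$ on such components, together with all points of $\cC\cap(f_t\times f_t)^{-1}(\cC')$, where $\cC,\cC'$ are geometric components of $\mathcal Z$ and $\cC'$ is not the image of $\cC$. Then $\#\Sigma_0\le B^C$.

Take a point of $\Sigma$, off the diagonal if $\kappa=1$. While its orbit avoids $\Sigma_0$, it follows a chain of components whose reductions are supported on $\Lambda_\kappa$. This chain does not contain the diagonal, by \eqref{eq:W} when $\kappa=1$ and trivially when $\kappa=q$. By Lemma \ref{lem:chain}, the orbit meets $\Sigma_0$ within $O(\log^2B)$ steps. So by Lemma \ref{lem:partner}, every point of $\Gamma_t^\ab$ reaches a set of at most $B^C$ points within $O(\log^2B)$ steps. Counting preimages finishes the proof.
\end{proof}

\section{Degree-preserving specializations}\label{sec:main}

We now combine Sections \ref{sec:hit} and \ref{sec:spor}.

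\begin{thm}\label{thm:deg}
Let $D\ge1$ and $X\ge3$. All but $O\big((D\log X)^C\Num(K,X)^{1/2}\big)$ of the $t\in K$ with $H(t)\le X$ have the following property. Every periodic point $x$ of $f_t$ of degree at most $D$ over $K^\ab$ is a specialization of a periodic point $\xi$ of $f$ with $[K(x):K]=[K(T,\xi):K(T)]$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:spor} with $B=2D\log X$. By Lemma \ref{lem:size} and Proposition \ref{propn:hit}, the minimal polynomials of all points of $\mathcal Y$ stay irreducible outside a set of $B^CX^n$ parameters. For the remaining $t$, we have $x=(f^j\xi)_t$ for some $\xi\in\mathcal Y$ and some $j$, and $\xi_t$ has the same degree as $\xi$. All points of a cycle generate the same field, so $x$ has the same degree as $f^j\xi$.
\end{proof}

\begin{lem}\label{lem:nonab}
Let $\xi$ be a preperiodic point of $f$ of degree at most $B$, with $\xi\notin\Gamma^\ab$. Then $\xi$ has a specialization in $\P^1(K^\ab)$ for at most $(B\log X)^CX^n$ parameters $t$ with $H(t)\le X$.
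\end{lem}

\begin{proof}
Let $P$ be the minimal polynomial of $\xi$. By Lemma \ref{lem:size} and Proposition \ref{propn:hit}, we may assume that $P(t;\cdot)$ is irreducible. If $K(T,\xi)/K(T)$ is Galois, then $K(\xi_t)/K$ is Galois with the same nonabelian group.

Otherwise choose a conjugate $\xi'\notin K(T,\xi)$, and a positive integer $c\le B^4$ such that $\xi+c\xi'$ generates $K(T,\xi,\xi')$. The minimal polynomial of $\xi+c\xi'$ divides a resultant formed from $P$, so it has polynomially bounded size by Gelfond's inequality. We may assume that it too stays irreducible. The splitting field of $P(t;\cdot)$ then has degree greater than $[K(\xi_t):K]$, so $K(\xi_t)/K$ is not Galois.
\end{proof}

\begin{thm}\label{thm:ab}
The set $\Gamma^\ab$ is finite, and $\Num(E^\ab,X)\ll\Num(K,X)^{1/2}(\log X)^C$. Moreover, for all $m\ge1$ and $\varepsilon>0$,
\[
\sum_{t\in U(K),\ H(t)\le X}(\#\Gamma_t^\ab)^m=(\#\Gamma^\ab)^m\,\Num(U(K),X)+O\big(\Num(K,X)^{1/2+\varepsilon}\big).
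\]
\end{thm}

\begin{proof}
\textit{Finiteness.}
Fix $t\in U(K)$. The set $\Gamma_t^\ab$ is finite by Proposition \ref{propn:count}. Suppose $\xi\in\Gamma^\ab$ is periodic and $\xi_t$ has period $l$. As the residue characteristic is zero, the period of $\xi$ is either $l$, or $l$ times the finite multiplicative order of the multiplier of $\xi_t$ \cite[Theorem 1.1]{MS}. So the periods are bounded, and the set $\Omega$ of periodic points in $\Gamma^\ab$ is finite.

Now choose $t\in U(K)$ such that specialization is injective on $f^{-1}(\Omega)$. A point of $f^{-1}(\Omega)\setminus\Omega$ then specializes to a nonperiodic point, because its specialization has the same image as a different, periodic point. So specialization preserves tail lengths on $\Gamma^\ab$. These are therefore bounded, and $\Gamma^\ab$ is finite.

\medskip\noindent\textit{The exceptional set.}
Specialization is injective on $\Gamma^\ab$ for all but finitely many $t$. Apply Theorem \ref{thm:spor} with $B=2\log X$, and apply Lemma \ref{lem:nonab} to every point of $\mathcal Y\cup f^{-1}(\Gamma^\ab)$ outside $\Gamma^\ab$. This discards $O(X^n(\log X)^C)$ parameters. Let $t$ be one of the others, and let $x\in\Gamma_t^\ab$.

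If $x$ is periodic, its cycle contains a specialization of some $\xi\in\mathcal Y$. That specialization is abelian, so $\xi\in\Gamma^\ab$, and $x$ lies in the image of $\Gamma^\ab$. In general, suppose $f_t(x)$ lies in this image. Then $x$ is a specialization of a point of $f^{-1}(\Gamma^\ab)$, which again must belong to $\Gamma^\ab$. Surjectivity follows by induction on the tail length.

\medskip\noindent\textit{Moments.}
The summand equals $(\#\Gamma^\ab)^m$ outside $E^\ab$. On $E^\ab$ it is at most $\exp(Cm(\log\log X)^2)$ for large $X$, by Proposition \ref{propn:count}.
\end{proof}

\section{Postlude: The quadratic family}\label{sec:quad}

We close with $f_t(z)=z^2+t$ over $\Q$. By Bousch \cite{Bousch}, $\Phi_l$ is irreducible over $\C(T)$, and its Galois group is the wreath product $(\Z/l\Z)\wr S_r$, where $r=(\deg\Phi_l)/l$.

\begin{thm}\label{thm:quad}
Let $t$ range over the rational numbers of height at most $X$.
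\begin{enumerate}[(a)]
\item We have $\#\Gamma^\ab=9$ and $X\ll\Num(E^\ab,X)\ll X(\log X)^C$.
\item For each $\varepsilon>0$ there is $\eta>0$ such that, for all but $O(X^{1+\varepsilon})$ values of $t$ and for every $l\ge1$, each $x\in\bar\Q$ of exact period $l$ satisfies $[\Q(x):\Q]\ge\min\{\deg\Phi_l,X^\eta\}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The wreath product is nonabelian for $l\ge3$. So the periodic points of $\Gamma^\ab$ are $\infty$ and the four roots $\alpha$ of
\[
\Phi_1=z^2-z+T,\qquad\Phi_2=z^2+z+T+1.
\]
The four points $-\alpha$ also lie in $\Gamma^\ab$. Their preimages are the square roots of $-\alpha-T$. The norm of $-\alpha-T$ to $\Q(T)$ is $T(T+2)$ in period one, and $T^2+1$ in period two. Neither is a square in the corresponding field $\Q(T,\sqrt{1-4T})$ or $\Q(T,\sqrt{-3-4T})$. So these preimages generate extensions which are not Galois, and $\#\Gamma^\ab=9$.

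The upper bound is Theorem \ref{thm:ab}. For the lower bound take $t=2/(u^2-1)$ with $u\in\Q\setminus\{\pm1\}$, which gives $\gg X$ parameters. Then $t(t+2)$ is a square. If $\alpha,\alpha'$ are the finite fixed points, both numbers
\[
\big(\sqrt{-\alpha-t}\pm\sqrt{-\alpha'-t}\,\big)^2
\]
are rational. Hence $\sqrt{-\alpha-t}$ is an abelian point of tail length two, whereas $\Gamma^\ab$ has only tails of length at most one.

(b) Apply Theorem \ref{thm:deg} with $D=X^\eta$ and $\eta$ small. If $[\Q(x):\Q]\le X^\eta$, then $x$ has the same degree as a generic periodic point whose period $l'$ is a multiple of $l$. That degree is $\deg\Phi_{l'}\ge\deg\Phi_l$.
\end{proof}

\end{document}
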